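\documentclass[aps,prl,amsfonts,amssymb,amsmath,floatfix,twocolumn]{revtex4}
\usepackage{bm}
\newcommand{\Hd}{{\rm Hard}}
\newcommand{\Sf}{{\rm Soft}}
\newcommand{\dv}{\mathop{\rm div}}
\begin{document}

\title{Nucleation with soft stochastic dynamics in arbitrary Ising
ferromagnets at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare kinetic Ising ferromagnets under the standard (``hard'')
Glauber dynamic and under the ``soft'' Glauber dynamic, whose rates are
products of an interaction factor and a field factor. For the square
lattice in the zero-temperature limit, the activation energies for
nucleation are known to differ by twice the applied field $|H|$
[K.~Park {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 92}, 015701 (2004)].
We prove this relation for every finite ferromagnet with a nonzero
barrier, and we show that it is the limit of a law that holds at all
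temperatures. Each slow relaxation time of the soft dynamic equals
$1+e^{2|H|/T}$ times its hard counterpart, up to a factor bounded in
terms of the coordination number alone, uniformly in temperature,
field, couplings, and system size. Corresponding bounds are obtained
for the mean metastable lifetime. The proofs use no information about
the critical droplet.
\end{abstract}

\maketitle

Kinetic Monte Carlo studies of magnetization reversal, adsorption, and
crystal growth must choose among many transition rates that lead to
the same equilibrium, and it is important to know how a computed
nucleation rate depends on that choice. The usual testing ground is an
Ising ferromagnet that starts with all spins opposed to an applied
field $H$. At low temperature $T=1/\beta$ (we set $k_{\rm B}=1$), its
mean lifetime has the asymptotic form
\begin{equation}
\langle\tau\rangle \sim A\,e^{\beta\Gamma}.
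\label{eq:tau}
\end{equation}
For the Glauber and Metropolis dynamics, $\Gamma$ is an energy barrier.
It has been determined for the square \cite{NEVE91} and cubic
\cite{BENA96} lattices, for free boundaries \cite{CIRI98}, and for
hierarchical couplings \cite{HOLL16}, and it has been bounded for
random graphs \cite{DOMM17}. Prefactors were studied in
Refs.~\cite{BOVI02,SHNE02}. Park, Rikvold, Buend{\'\i}a, and Novotny
\cite{PARK04} discovered that a ``soft'' dynamic has a different
exponent. On the square lattice they found
$\Gamma_\Sf=\Gamma_\Hd+2|H|$ whenever $\Gamma_\Hd>0$. Two further
dynamics on the same lattice were treated in Ref.~\cite{BUEN04}.

These results for soft dynamics rely on the known square-lattice saddle
point. They also require $T\to0$ at fixed field and size, a regime that
recedes to extremely low $T$ in weak fields \cite{PARK04}. The general
theory of rare transitions \cite{CIRI15} has the same restriction and
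leaves a minimax problem to be solved for each model. At nonzero $T$,
the standard comparison of Markov chains \cite{DIAC93} only places the
ratio of soft to hard relaxation times between $1+e^{-2\beta|H|}$ and
$1+e^{2\beta|H|}$, which does not decide whether the effect exists.
In this Letter we prove that, for the slow modes of any ferromagnet,
the ratio lies within a constant factor of the upper value. The
constant depends only on the coordination number. The precise
statements are Eq.~(\ref{eq:main1}) for relaxation times,
Eq.~(\ref{eq:main2}) for the lifetime, and Eq.~(\ref{eq:main3}) for
$\Gamma$.

We consider $N$ spins $\sigma_x=\pm1$ with energy
\begin{equation}
{\cal H}=-\sum_{x<y}J_{xy}\sigma_x\sigma_y-\sum_x b_x\sigma_x
-H\sum_x\sigma_x .
\label{eq:ham}
\end{equation}
The couplings $J_{xy}=J_{yx}\ge0$ are arbitrary, with $J_{xx}=0$. The
$b_x$ are arbitrary real numbers, which represent bonds to walls or
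frozen impurities. The first two sums form the interaction energy
$E_J$, and the last is the field energy $E_H$. We take $H<0$ and start
from all spins positive. The hard \cite{GLAU63} and soft \cite{RIKV02}
Glauber rates for a single spin flip are
\begin{align}
W_\Hd&=[1+e^{\beta(\Delta E_J+\Delta E_H)}]^{-1},\label{eq:WH}\\
W_\Sf&=[1+e^{\beta\Delta E_J}]^{-1}[1+e^{\beta\Delta E_H}]^{-1}.
\label{eq:WS}
\end{align}
Time is continuous, with one attempt per site per unit time. (Mean
times counted in single attempts, as in Ref.~\cite{PARK04}, are $N$
times larger.) The model enters our bounds through two numbers,
\begin{equation}
K=e^{2\beta|H|},\qquad \kappa=\max(1,\|M\|),
\label{eq:Kkappa}
\end{equation}
where $\|M\|$ is the spectral norm of the matrix
$M_{xy}=1-e^{-4\beta J_{xy}}$. If each spin has at most $z\ge1$
neighbors, then $\kappa\le z$ at every temperature.

Three kinds of times will be compared. The relaxation times
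$t_1\ge t_2\ge\cdots$ are the reciprocals of the nonzero decay rates of
the master equation. The lifetime $\tau_n$ is the first time at which
$n$ spins are overturned, where $1\le n\le N$. The customary criterion
of zero magnetization corresponds to $n=\lceil N/2\rceil$. Finally,
$\theta_n$ is the time constant of the tail of the lifetime
distribution, ${\rm Prob}(\tau_n>t)\propto e^{-t/\theta_n}$ as
$t\to\infty$.

The argument has three steps. First, we represent both dynamics by one
family of resistor networks on configuration space. Second, we prove an
inequality for currents in this network, which compares all the
relaxation times. Third, we add an absorbing boundary and use
monotonicity to treat the lifetime. We then take $T\to0$ and test the
bounds on solvable examples.

Label a configuration by its set $X$ of overturned spins, call $|X|$
its level, and let $\mu(X)$ be its Gibbs probability. A {\it link\/}
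runs from $X$ to $Y=X+x$, in which one more spin is overturned.
Following the electrical description of reversible Markov chains
\cite{DOYL84,BOVI02}, we give the link the resistance
$r=1/[\mu(X)W(X\to Y)]$. For this flip $e^{\beta\Delta E_H}=1/K$ and
$e^{\beta\Delta E_J}=K\mu(X)/\mu(Y)$. Equations~(\ref{eq:WH}) and
(\ref{eq:WS}) therefore give $r_\Hd=r_1$ and $r_\Sf=(1+K)r_{1/K}$, where
\begin{equation}
r_\epsilon=\frac{1}{\mu(Y)}+\frac{\epsilon}{\mu(X)},
\qquad 0\le\epsilon\le1 .
\label{eq:reps}
\end{equation}
Each $\epsilon$ defines a dynamic, with the rates listed in
Table~\ref{tab:rates}. The hard dynamic is the member $\epsilon=1$, and
the soft dynamic is the member $\epsilon=1/K$ slowed by the factor
$1+K$. We call $\epsilon=0$ the {\it reference dynamic}. Its rates for
favorable overturning flips grow without bound as $T\to0$. Our task is
to show that it is nevertheless not much faster than the hard dynamic.

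\begin{table}[t]
\caption{Rates and resistance of the link from $X$ to $Y=X+x$, with
$\rho=\mu(Y)/\mu(X)$.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{lccc}
Dynamic & $W(X\to Y)$ & $W(Y\to X)$ & $r$\\ \hline
Member $\epsilon$ & $\frac{\rho}{1+\epsilon\rho}$
 & $\frac{1}{1+\epsilon\rho}$ & $r_\epsilon$\\[3pt]
Hard & $\frac{\rho}{1+\rho}$ & $\frac{1}{1+\rho}$ & $r_1$\\[3pt]
Soft & $\frac{1}{1+K}\frac{\rho}{1+\rho/K}$
 & $\frac{1}{1+K}\frac{1}{1+\rho/K}$ & $(1+K)r_{1/K}$\\[3pt]
Reference & $\rho$ & $1$ & $r_0$
\end{tabular}
\end{ruledtabular}
\end{table}

For functions of the configuration, write
$(f,g)=\sum_X\mu(X)f(X)g(X)$, and set $\nabla g=g(X)-g(Y)$ on each link.
The operator $L_\epsilon g(X)=\sum_{X'}W(X\to X')[g(X)-g(X')]$ of the
member $\epsilon$ satisfies
\begin{equation}
(f,L_\epsilon g)=\sum_{\rm links}\nabla f\,\nabla g/r_\epsilon .
\label{eq:form}
\end{equation}
Let $G_\epsilon$ be its inverse on functions of zero mean. The
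eigenvalues of $G_\epsilon$ are the relaxation times. A current $i$
assigns a real number to each link, and $\dv i(X)$ is the net outflow
from $X$. The Ohmic current of $g$ is $i=\nabla g/r_\epsilon$, for
which $\dv i=\mu L_\epsilon g$. The power dissipated by any current is
$P+\epsilon Q$, with
\begin{equation}
P=\sum_{\rm links}\frac{i^2}{\mu(Y)},\qquad
Q=\sum_{\rm links}\frac{i^2}{\mu(X)} .
\label{eq:PQ}
\end{equation}
Thomson's principle \cite{DOYL84} states that
\begin{equation}
(\phi,G_\epsilon\phi)=\min\{P+\epsilon Q:\ \dv i=\mu\phi\},
\label{eq:thomson}
\end{equation}
and that the minimum is attained by the Ohmic current of
$G_\epsilon\phi$. (Any other admissible current differs from this one
by a divergence-free current, so the cross term in the power vanishes.)

We now prove the central inequality. Let $g$ be any function, and let
$i=\mu(Y)\nabla g$ be its Ohmic current in the reference network. Then
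\begin{equation}
P+Q\le 2B+4\kappa^2P,\qquad
B\equiv\sum_X\frac{[\dv i(X)]^2}{\mu(X)} .
\label{eq:key}
\end{equation}
To see this, expand the squares in $B$. Each link is met at both of its
ends, so the diagonal terms add up to $P+Q$. Each cross term involves
two links that meet at a configuration and flip different spins $x$ and
$y$. It thus belongs to one corner of a unique plaquette $X$, $X+x$,
$X+y$, $X+x+y$. Denote the weights of these corners by $\mu_0$,
$\mu_x$, $\mu_y$, and $\mu_{xy}$. By Eq.~(\ref{eq:ham}),
\begin{equation}
\mu_x\mu_y/\mu_0=e^{-4\beta J_{xy}}\mu_{xy}=(1-M_{xy})\,\mu_{xy}.
\label{eq:plaq}
\end{equation}
Put $a_x=g(X)-g(X+x)$ and $c_x=g(X+y)-g(X+x+y)$, and define $a_y$ and
$c_y$ by exchanging $x$ and $y$. The currents on these four links are
$\mu_xa_x$, $\mu_{xy}c_x$, $\mu_ya_y$, and $\mu_{xy}c_y$, and
$a_x-c_x=a_y-c_y\equiv\delta$. The four corners together contribute
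\begin{multline}
2\mu_{xy}\left[(1-M_{xy})a_xa_y-a_xc_y-a_yc_x+c_xc_y\right]\\
=2\mu_{xy}(1-M_{xy})\,\delta^2\\
+2\mu_{xy}M_{xy}\left(c_xc_y-a_xc_y-a_yc_x\right).
\label{eq:bochner}
\end{multline}
The term in $\delta^2$ is nonnegative, and we drop it. The remainder is
$M_{xy}$ times the original cross terms at the three upper corners, and
we assign each of these back to its own corner. For a configuration
$Z$, let $p_x$ be the current on the link from $Z-x$ to $Z$, with
$p_x=0$ if $x\notin Z$. Let $q_x$ be the current on the link from $Z$
to $Z+x$, with $q_x=0$ if $x\in Z$. Summing over plaquettes gives
\begin{equation}
B\ge P+Q+\sum_Z\frac{\bm p\cdot M(\bm p-2\bm q)}{\mu(Z)} .
\label{eq:regroup}
\end{equation}
The vectors $\bm p$ and $\bm q$ are orthogonal, so the numerator is at
most $2\kappa|\bm p|(|\bm p|^2+|\bm q|^2)^{1/2}$ in absolute value.
Moreover, $\sum_Z|\bm p|^2/\mu(Z)=P$ and $\sum_Z|\bm q|^2/\mu(Z)=Q$.
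The Cauchy--Schwarz inequality now yields
\[
P+Q\le B+2\kappa\sqrt{P(P+Q)}\le B+2\kappa^2P+\frac{P+Q}{2},
\]
which is Eq.~(\ref{eq:key}).

Extracting a square from each plaquette is the discrete Bochner method
of Refs.~\cite{KOND05,BOUD06} (see also Ref.~\cite{CHEN26}), where it
serves to establish fast relaxation. Here it is used to compare two
dynamics that may both be arbitrarily slow. This is possible because
the remainder in Eq.~(\ref{eq:regroup}) has no term quadratic in
$\bm q$, and because $M$ stays bounded as $T\to0$ in a ferromagnet.
Known comparisons of the Glauber dynamic with the related ``field
dynamics'' \cite{CHEN21,FENG25} need relaxation estimates for the
system in a shifted field. Equation~(\ref{eq:key}) needs no such input.

Relaxation times: Apply Eq.~(\ref{eq:key}) to $g=G_0\phi$, so that
$B=(\phi,\phi)$ and $P=(\phi,G_0\phi)$. Using the same current as a
trial current in Eq.~(\ref{eq:thomson}) for $\epsilon=1$, we obtain the
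operator inequality
\begin{equation}
G_1\le 2+4\kappa^2G_0 .
\label{eq:G10}
\end{equation}
By Eq.~(\ref{eq:thomson}) for $\epsilon=0$, {\it every\/} current with
$\dv i=\mu\phi$ therefore has $P\ge(\phi,[G_1-2]\phi)/(4\kappa^2)$.
Equation~(\ref{eq:key}) holds for all values of the fields, so we may
also apply it after relabeling $\sigma\to-\sigma$. This preserves $M$
and $G_1$ and exchanges $P$ with $Q$. Hence $Q$ obeys the same lower
bound. We bound $G_\epsilon$ from below using $P+\epsilon Q\ge P$. We
bound it from above by evaluating
$P+\epsilon Q=(P+Q)-(1-\epsilon)Q$ on the minimizer for $\epsilon=1$.
The outcome is
\[
\frac{G_1-2}{4\kappa^2}\le G_\epsilon\le
G_1-(1-\epsilon)\frac{G_1-2}{4\kappa^2}.
\]
Since $\kappa\ge1$, both outer expressions are increasing affine
functions of $G_1$, and the minimax principle transfers the
inequalities to the ordered eigenvalues. Setting $\epsilon=1/K$ gives
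our first main result. For every $k$, and for all $T$, $H$, and $N$,
\begin{equation}
\begin{gathered}
\eta_k\le\frac{t_k^\Sf}{(1+K)\,t_k^\Hd}\le1-(1-K^{-1})\,\eta_k,\\
\eta_k=\frac{1-2/t_k^\Hd}{4\kappa^2}.
\end{gathered}
\label{eq:main1}
\end{equation}
In particular, with coordination number at most $z$, every mode with
$t_k^\Hd\ge4$ satisfies
\begin{equation}
\Big|\,T\ln\big(t_k^\Sf/t_k^\Hd\big)-2|H|\,\Big|\le T\ln(8z^2).
\label{eq:uniform}
\end{equation}
The shift by $2|H|$ is thus accurate as soon as $T\ln(8z^2)\ll|H|$,
however large the critical droplet or the system may be.

Lifetimes: We now make all levels $|X|\ge n$ absorbing. Let
$g=G_{\epsilon,n}\phi$ solve $L_\epsilon g=\phi$ below level $n$, with
$g=0$ elsewhere. Equivalently, $g(X)$ is the mean time integral of
$\phi$ along a trajectory from $X$ until absorption. The largest
eigenvalue of $G_{\epsilon,n}$ is the tail constant
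$\theta_{\epsilon,n}$ of the member $\epsilon$.
Equation~(\ref{eq:thomson}) holds for $G_{\epsilon,n}$ with the
constraint imposed only below level $n$. It shows that
$\theta_{\epsilon,n}\ge\theta_{0,n}$.

Equation~(\ref{eq:key}) cannot be used as it stands, because the
current absorbed at level $n$ contributes to $B$. We make this
contribution small by spreading the absorption over the $d=n-m+1$
levels $m,\dots,n$, where $1\le m\le n$. Let $\phi$ be the normalized
leading eigenfunction of $G_{1,m}$, extended by zero. For $m\le j\le n$,
let $i_j$ be the reference Ohmic current of $G_{0,j}\phi$. Let
$P_j=(\phi,G_{0,j}\phi)$ be its power, and let $D_j$ be the part of
$P_j$ dissipated on the links that end at level $j$. For $j>m$, setting
$i_j$ to zero on those links leaves an admissible current for
absorption at level $j-1$, so $P_{j-1}\le P_j-D_j$. Together with
$D_m\le P_m$, this gives
\[
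P_j\le P_n,\qquad \sum_{j=m}^nD_j\le P_n\le\theta_{0,n}.
\]
The average $i=d^{-1}\sum_ji_j$ is again a reference Ohmic current, and
by convexity it has $P\le P_n$. Its divergence is $\mu\phi$ below level
$m$ and zero above level $n$. On a level $j$ with $m\le j\le n$, only
$i_j$ has a divergence, which is a sum over the $j$ incoming links. The
Cauchy--Schwarz inequality then gives
\[
B\le1+d^{-2}\sum_{j=m}^n jD_j\le1+nd^{-2}\theta_{0,n}.
\]
Since $i$ is admissible for absorption at level $m$, we have
$\theta_{1,m}\le P+Q$. Equation~(\ref{eq:key}) yields
\begin{equation}
\theta_{1,m}\le2+\left(4\kappa^2+2n/d^2\right)\theta_{0,n}.
\label{eq:window}
\end{equation}

To pass from $\theta_n$ to the mean lifetime we use monotonicity. By
Eq.~(\ref{eq:plaq}), $\rho=\mu(X+x)/\mu(X)$ does not decrease when $X$
is enlarged. For every $\epsilon$, the overturning rates in
Table~\ref{tab:rates} are therefore nondecreasing in $X$, and the
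restoring rates are nonincreasing. Two copies of such a process,
started from nested sets, can be coupled so that they remain nested
\cite{LIGG85}, and the larger copy is absorbed no later than the
smaller. Call a function {\it decreasing\/} if it is nonnegative and
has $\nabla g\ge0$ on all links. The time-integral representation shows
that $G_{\epsilon,n}$ maps decreasing functions to decreasing
functions. Let $\chi$ be the indicator of the levels below $n$. The
leading eigenfunction of $G_{\epsilon,n}$ is also decreasing, since by
the Perron--Frobenius theorem it is the limit of the normalized
iterates of $\chi$.

Let $\phi$ now be this eigenfunction, normalized, and let $i$ be the
reference Ohmic current of $G_{0,n}\phi$. Then $i\ge0$ on every link,
and $P\le\theta_{0,n}$. At and above level $n$ we have $\bm q=0$. Below
level $n$, current conservation gives
\[
|\bm q|\le\sum_xq_x=\mu\phi+\sum_xp_x\le\mu\phi+\sqrt{n-1}\,|\bm p| .
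\]
Hence $\sqrt Q\le1+\sqrt{(n-1)P}$ by the triangle inequality. Inserting
this in $\theta_{\epsilon,n}\le P+\epsilon Q$ gives the upper bound in
\begin{equation}
\max\Big(\theta_{0,n},\frac{\epsilon}{N}\Big)\le\theta_{\epsilon,n}
\le\Big(\sqrt\epsilon+\sqrt{n\,\theta_{0,n}}\Big)^2 .
\label{eq:theta}
\end{equation}
The lower bound $\epsilon/N$ is obtained by using the indicator
$\chi_\emptyset$ of the initial state as a trial function, since no
overturning rate exceeds $1/\epsilon$.

Next consider the two decreasing functions
$f_\epsilon=G_{\epsilon,n}\chi$ and
$v_\epsilon=G_{\epsilon,n}\chi_\emptyset/\mu(\emptyset)$. The first is
the mean time to absorption. The second is the potential of a unit
current fed in at $X=\emptyset$. Because $G_{\epsilon,n}$ is symmetric,
$\langle\tau_n\rangle_\epsilon=f_\epsilon(\emptyset)=(v_\epsilon,\chi)$.
It follows that
\begin{equation}
\theta_{\epsilon,n}\le\langle\tau_n\rangle_\epsilon
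\le n\,\theta_{\epsilon,n}.
\label{eq:height}
\end{equation}
Indeed, $G_{\epsilon,n}$ is a nonnegative matrix whose row sums
$f_\epsilon(X)$ are largest at $X=\emptyset$, which gives the left
inequality. For the right one, use the trial function
$\psi=\sqrt{v_\epsilon}$, for which
$(\psi,\psi)=\langle\tau_n\rangle_\epsilon$. Since $v_\epsilon$ is
decreasing, $(\nabla\psi)^2\le\nabla v_\epsilon$. Thus
$(\psi,L_\epsilon\psi)$ is at most the sum of the currents
$\nabla v_\epsilon/r_\epsilon$ over all links. This sum equals $n$,
because one unit of current enters each of the levels $1,\dots,n$.
For one-step chains, Eq.~(\ref{eq:height}) follows from the classical
representation of $\tau_n$ as a sum of $n$ exponential times
\cite{FILL09}.

The mean lifetime is also largest at $\epsilon=1$. Since
$\nabla v_1\nabla f_\epsilon\ge0$ and $r_\epsilon\le r_1$,
Eq.~(\ref{eq:form}) gives
\begin{equation}
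\langle\tau_n\rangle_\epsilon=(L_1v_1,f_\epsilon)
\le(v_1,L_\epsilon f_\epsilon)=\langle\tau_n\rangle_1 .
\label{eq:mono}
\end{equation}
This step adapts the comparison method of Fill and Kahn \cite{FILL13}.

We now combine Eqs.~(\ref{eq:window})--(\ref{eq:mono}), using
$\langle\tau_n\rangle_{1/K}\ge\theta_{0,n}$. This gives our second main
result, again valid for all $T$, $H$, and $N$:
\begin{subequations}
\label{eq:main2}
\begin{align}
\frac{\langle\tau_n\rangle_\Sf}{1+K}&\le\langle\tau_n\rangle_\Hd,
\label{eq:main2a}\\
\frac{\langle\tau_n\rangle_\Sf}{1+K}&\ge
\frac{1}{n^2}\Big(\sqrt{\langle\tau_n\rangle_\Hd}-\sqrt n\Big)^2,
\label{eq:main2b}\\
\frac{\langle\tau_n\rangle_\Sf}{1+K}&\ge
\frac{\theta_m^\Hd-2}{4\kappa^2+2}.
\label{eq:main2c}
\end{align}
\end{subequations}
Equation~(\ref{eq:main2b}) holds whenever
$\langle\tau_n\rangle_\Hd\ge n$. In Eq.~(\ref{eq:main2c}), $n\ge2$ and
$m=n-\lfloor\sqrt n\rfloor$, so that $d^2>n$. The cutoffs $m$ and $n$
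differ in magnetization per site by at most $2/\sqrt N$. Suppose the
hard lifetime is long, exponentially distributed, and insensitive to
this change of cutoff, so that
$\theta_m^\Hd\simeq\langle\tau_n\rangle_\Hd\gg1$. These are the usual
signatures of single-droplet decay \cite{RIKV94}.
Equations~(\ref{eq:main2a}) and (\ref{eq:main2c}) then determine the
soft lifetime to within the size-independent factor $4\kappa^2+2$.

Low-temperature limit: Let $T\to0$ with all other parameters fixed. By
Cramer's rule, the mean lifetimes of the hard, soft, and reference
dynamics are ratios of finite linear combinations of exponentials in
$\beta$. Each therefore has the form of Eq.~(\ref{eq:tau}). Let $\gamma$
be the exponent of the reference dynamic, which may be negative.
Equations~(\ref{eq:theta}) and (\ref{eq:height}), with $\epsilon=1$ and
$\epsilon=1/K$, give
\begin{equation}
\Gamma_\Hd=\max(\gamma,0),\qquad\Gamma_\Sf=\max(\gamma+2|H|,0).
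\label{eq:gamma}
\end{equation}
Thus, for every ferromagnet (\ref{eq:ham}) and every cutoff $n$,
\begin{equation}
\Gamma_\Sf=\Gamma_\Hd+2|H|\qquad\text{whenever }\Gamma_\Hd>0 .
\label{eq:main3}
\end{equation}
The barriers and bounds of Refs.~\cite{BENA96,CIRI98,HOLL16,DOMM17}
therefore carry over to the soft dynamic with no further analysis of
the energy landscape. Equation~(\ref{eq:gamma}) also covers strong
fields. The square-lattice values $\Gamma_\Hd=0$ and $\Gamma_\Sf=8$ for
unit coupling and $|H|>4$ \cite{PARK04} correspond to $\gamma=8-2|H|$.

The prefactors are constrained as well. As $T\to0$, $\|M\|$ tends to
the largest eigenvalue of the adjacency matrix of the interaction
graph, and we use the limiting value of $\kappa$. For $\Gamma_\Hd>0$,
Eq.~(\ref{eq:main2}) gives $n^{-2}\le A_\Sf/A_\Hd\le1$. If
$\theta_m^\Hd/\langle\tau_n\rangle_\Hd\to1$, the ratio is also at least
$1/(4\kappa^2+2)$. For any mode with $t_k^\Hd\to\infty$,
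Eq.~(\ref{eq:main1}) gives
\begin{equation}
\frac{1}{4\kappa^2}-o(1)\le
e^{-2\beta|H|}\,\frac{t_k^\Sf}{t_k^\Hd}
\le1-\frac{1}{4\kappa^2}+o(1).
\label{eq:pref}
\end{equation}
The soft prefactor of such a mode is therefore always strictly smaller
than the hard one. For comparison, the square-lattice ratios
$A_\Sf/A_\Hd$ reported in Ref.~\cite{PARK04} are $1/3$ for $1<|H|<2$,
about $0.78$ at $|H|=2$, and $4/5$ for $2<|H|<4$.

Three examples show the limits of possible improvements. The first is a
star, with a hub joined to $z$ leaves by unit couplings. Take $b_x=z$
on the hub and $b_x=0$ on the leaves, $z/(z+1)<|H|<1$, and $n=N=z+1$.
Measured from the initial state, the energy of $j$ overturned leaves is
$2j(1-|H|)$. If the hub is also overturned, it is $4z-2j-2|H|(j+1)$.
The fully overturned state $V$ is thus the ground state, and
$\emptyset$ is the next lowest. Let $X^*$ be the set of all leaves.
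Every state other than $V$ that contains the hub lies at least $2$
above $X^*$. In units of $1/\mu(X^*)$, the links ending at those states
have divergent resistance as $T\to0$. The $z$ links ending at $X^*$
have resistance $1+o(1)$, the links below them have resistance $o(1)$,
and the link from $X^*$ to $V$ has resistance $\epsilon+o(1)$. The
effective resistance between $\emptyset$ and $V$ is therefore
\[
R=v_\epsilon(\emptyset)=[\,1/z+\epsilon+o(1)\,]/\mu(X^*).
\]
The trial function $v_\epsilon$, eigenvalue interlacing,
Eq.~(\ref{eq:height}), and the bound $v_\epsilon\le R$ give, in turn,
\[
\mu(\emptyset)\mu(V)R\le t_1\le\theta_N\le\langle\tau_N\rangle
\le[1-\mu(V)]R .
\]
All three times are thus asymptotic to $\mu(\emptyset)R$. Since
$\kappa^2\to z$,
\begin{equation}
\frac{A_\Sf}{A_\Hd}=\frac{1}{1+z}=\frac{1}{1+\kappa^2}=\frac1n .
\label{eq:star}
\end{equation}
The constant $4\kappa^2$ in the lower bound of Eq.~(\ref{eq:main1}) is
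therefore optimal to within a factor of four, and the factor $n$ in
Eq.~(\ref{eq:theta}) is attained. We do not know whether the factor
$n^{-2}$ in Eq.~(\ref{eq:main2b}) can be improved.

The second example is a chain with unit couplings, $b_1=-1$, $b_N=1$,
all other $b_x=0$, $|H|<2$, and $n<N$. As $T\to0$, a single domain wall
advances at rate $1$ under the hard dynamic and at rate $1/2$ under the
soft one. The mean lifetimes tend to $n$ and $2n$, although
$K\to\infty$. The threshold $\langle\tau_n\rangle_\Hd\ge n$ in
Eq.~(\ref{eq:main2b}) therefore cannot be lowered. A lifetime dominated
by growth need not acquire the factor $K$.

The third example has two spins with an antiferromagnetic coupling
$J_{12}=-1$, with $b_1=b_2=-H$ and $|H|<1$. The two states with one
overturned spin are degenerate ground states. The mode that is odd under
their exchange decays at the total escape rate from either state. By
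Table~\ref{tab:rates}, this rate is asymptotically $2e^{-2\beta}$ for
the hard dynamic and $e^{-2\beta}$ for the soft one. The even modes
relax in times at most of order $K\ll e^{2\beta}$. Here $t_1$ has the
same exponent in both dynamics, so the assumption $J_{xy}\ge0$ cannot
be dropped from Eq.~(\ref{eq:uniform}).

In conclusion, the difference between soft and hard nucleation found in
Ref.~\cite{PARK04} does not depend on the square lattice, on the shape
of the critical droplet, or on the limit $T\to0$. In any Ising
ferromagnet the soft dynamic lengthens each slow relaxation time by the
factor $1+e^{2\beta|H|}$, up to a constant controlled by the
coordination number. The mechanism is not specific to
Eq.~(\ref{eq:WS}). Consider any single-flip dynamic with detailed
balance in which the flips in {\it one\/} direction have rates at most
$W_0$. After relabeling the spins if necessary, its resistances are at
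least $r_0/W_0$, and Eq.~(\ref{eq:G10}) gives
$t_k\ge(t_k^\Hd-2)/(4\kappa^2W_0)$, however fast the opposite flips may
be. In lattice-gas language, a cap on the desorption rates alone, or on
the adsorption rates alone, limits the speed of every slow mode. It
would be interesting to find a similarly general law for the
multidroplet regime, where nucleation and growth both contribute to the
lifetime.

\begin{thebibliography}{99}

\bibitem{NEVE91}
E.~Jord{\~a}o Neves and R.~H. Schonmann,
Commun.\ Math.\ Phys.\ {\bf 137}, 209 (1991).

\bibitem{BENA96}
G.~Ben Arous and R.~Cerf, Electron.\ J.\ Probab.\ {\bf 1}, paper 10
(1996).

\bibitem{CIRI98}
E.~N.~M. Cirillo and J.~L. Lebowitz, J.\ Stat.\ Phys.\ {\bf 90}, 211
(1998).

\bibitem{HOLL16}
F.~den Hollander and O.~Jovanovski, arXiv:1611.04912.

\bibitem{DOMM17}
S.~Dommers, F.~den Hollander, O.~Jovanovski, and F.~R. Nardi,
Ann.\ Appl.\ Probab.\ {\bf 27}, 2130 (2017).

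\bibitem{BOVI02}
A.~Bovier and F.~Manzo, J.\ Stat.\ Phys.\ {\bf 107}, 757 (2002).

\bibitem{SHNE02}
V.~A. Shneidman and G.~M. Nita, Phys.\ Rev.\ Lett.\ {\bf 89}, 025701
(2002).

\bibitem{PARK04}
K.~Park, P.~A. Rikvold, G.~M. Buend{\'\i}a, and M.~A. Novotny,
Phys.\ Rev.\ Lett.\ {\bf 92}, 015701 (2004); arXiv:cond-mat/0307595.

\bibitem{BUEN04}
G.~M. Buend{\'\i}a, P.~A. Rikvold, K.~Park, and M.~A. Novotny,
J.\ Chem.\ Phys.\ {\bf 121}, 4193 (2004); arXiv:cond-mat/0402537.

\bibitem{CIRI15}
E.~N.~M. Cirillo, F.~R. Nardi, and J.~Sohier,
J.\ Stat.\ Phys.\ {\bf 161}, 365 (2015).

\bibitem{DIAC93}
P.~Diaconis and L.~Saloff-Coste, Ann.\ Appl.\ Probab.\ {\bf 3}, 696
(1993).

\bibitem{GLAU63}
R.~J. Glauber, J.\ Math.\ Phys.\ {\bf 4}, 294 (1963).

\bibitem{RIKV02}
P.~A. Rikvold and M.~Kolesik, J.\ Phys.\ A {\bf 35}, L117 (2002).

\bibitem{DOYL84}
P.~G. Doyle and J.~L. Snell, {\it Random Walks and Electric Networks}
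(Mathematical Association of America, Washington, 1984).

\bibitem{KOND05}
Yu.~Kondratiev and E.~Lytvynov,
Ann.\ Inst.\ H.\ Poincar{\'e} Probab.\ Stat.\ {\bf 41}, 685 (2005);
arXiv:math/0306252.

\bibitem{BOUD06}
A.-S. Boudou, P.~Caputo, P.~Dai Pra, and G.~Posta,
J.\ Funct.\ Anal.\ {\bf 232}, 222 (2006); arXiv:math/0505533.

\bibitem{CHEN26}
Z.~Chen and S.~Wang, arXiv:2609.23994.

\bibitem{CHEN21}
X.~Chen, W.~Feng, Y.~Yin, and X.~Zhang, arXiv:2105.15005.

\bibitem{FENG25}
W.~Feng and M.~Yang, arXiv:2507.11031.

\bibitem{LIGG85}
T.~M. Liggett, {\it Interacting Particle Systems}
(Springer, New York, 1985), Chap.~III.

\bibitem{FILL09}
See J.~A. Fill, arXiv:0708.4258, and references therein.

\bibitem{FILL13}
J.~A. Fill and J.~Kahn, Ann.\ Appl.\ Probab.\ {\bf 23}, 1778 (2013);
arXiv:1109.6075.

\bibitem{RIKV94}
P.~A. Rikvold, H.~Tomita, S.~Miyashita, and S.~W. Sides,
Phys.\ Rev.\ E {\bf 49}, 5080 (1994).

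\end{thebibliography}

\end{document}
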